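# The Betti tables of three-generated ideals of projective dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burity, Fiel, Ramos and Simis showed that almost Cohen–Macaulay ideals of height two generated by three forms of equal degree come from "level matrices". Which numerical data admit such a matrix was left open. We answer this completely, for arbitrary generator degrees and over every field. In three variables this classifies the Betti tables of all ideals generated by three coprime forms. We deduce the possible Bourbaki degrees, the Hilbert functions for equal degrees, and the dimensions of the Betti strata. We also prove a conjecture of Dimca and Sticlaru on the Betti numbers of Jacobian ideals.

## 1. Introduction

Let $R=k[x,y,z,\dots]$ be a standard graded polynomial ring in $n\ge3$ variables over a field, with irrelevant ideal $\mathfrak m$. Fix $1\le d_1\le d_2\le d_3$ and put $D=d_1+d_2+d_3$. A *triple* is a vector $f=(f_1,f_2,f_3)$ of forms $f_i\in R_{d_i}$ with no common factor. Let $J$ be the ideal they generate and $E\subset L=\bigoplus R(-d_i)$ their syzygy module.

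We assume throughout that $\operatorname{pd}E\le1$. This is automatic for $n=3$. The minimal resolution of $E$ gives an exact sequence
$$0\to G=\bigoplus_{j=1}^{m-2}R(-c_j)\xrightarrow{\ \psi\ }F=\bigoplus_{i=1}^mR(-b_i)\xrightarrow{\ \varphi\ }L\xrightarrow{\ f\ }R,\tag{1}$$
with $b$ and $c$ nondecreasing. We call $(b,c)$ the *table* of $f$. The case $m=2$ is the Hilbert–Burch case. For $m\ge3$, the ideal $J$ is almost Cohen–Macaulay of height two, or a complete intersection of height three. Put
$$\tau=\tfrac12\Big(\sum b_i^2-\sum c_j^2-\sum d_i^2\Big),\qquad e=b_1,\qquad w=e^2-eD+d_1d_2+d_1d_3+d_2d_3-\tau .$$
Thus $\tau$ is the multiplicity of $R/J$ in height two and is $0$ in height three. The number $w$ is the *Bourbaki degree* of [JMNR].

When all $d_i$ equal $d$, we write
$$\delta_i=b_i-d,\qquad\gamma_j=c_j-d,\qquad\epsilon_j=\gamma_j-\delta_{j+2},\qquad r=\delta_1 .$$
Then $w=d^2-dr+r^2-\tau$.

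### Previous results

* For equal degrees, [BFRS, Theorem 1.3] describes the almost Cohen–Macaulay ideals $J$ of height two by level matrices. The degrees are constrained by necessary conditions, called *latent data*, which build on [HS]. Problem 3.1 of [BFRS] asks which latent data occur. That paper gives a sufficient condition and an example that does not occur.
* Jardim, Monteiro, Nasrollah Nejad and Ramos [JMNR] list the tables for $d=2,3$. They ask which pairs $(e,\tau)$ occur for arbitrary degrees, and obtain partial answers. They also ask which pairs come from Jacobian ideals of plane curves, and settle this for $d=2,3$.
* For $n=3$ and equal degrees, the du Plessis–Wall inequalities are necessary conditions on $(e,\tau)$ [dPW, El, Mo].
* For $n=3$, let $Z_\tau\subset R_d^3$ be the set of triples with given $\tau$. Monteiro [Mo] proves that $Z_\tau$ is smooth and irreducible for $\tau\le d$, and for cubics. He also computes the dimensions of the strata with $m=2$.
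* The Betti numbers of vector bundles on $\mathbb P^2$ are known [BS, Zh]. This does not decide which bundles are syzygy bundles of three forms of given degrees.

### New results

Level matrices for arbitrary degrees are defined in §2.

**Theorem A.** *Let $m\ge3$, and let $b_1\le\dots\le b_m$ and $c_1\le\dots\le c_{m-2}$ be integers. Over any field and for any $n\ge3$, the pair $(b,c)$ is the table of a triple if and only if:*

* **(A1)** $\sum b_i-\sum c_j=D$;
* **(A2)** $b_1\le d_1+d_2$, $\ b_2\le d_1+d_3$, $\ b_3\le d_2+d_3$;
* **(A3)** $c_j>b_{j+2}$ *for* $1\le j\le m-2$;
* **(A4)** $c_j>b_{j+3}$ *whenever* $1\le j\le m-3$ *and* $b_{j+3}>d_2+d_3$.

*The triples with this table are exactly those given by the three maximal minors of a level matrix that fix its lower block. There is always such a matrix whose nonzero entries are powers of $x$, $y$ or $z$. The ideal has height two unless $(b,c)$ is the Koszul table.*

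Latent data satisfy (A1)–(A3). So Problem 3.1 of [BFRS] has the following answer: *latent data occur if and only if $\underline\delta\neq(d,d,d)$ and $\delta_{j+2}+\epsilon_j>\delta_{j+3}$ whenever $\delta_{j+3}>d$.*

The next theorem solves the realization problem of [JMNR] for $n=3$, and for all $n$ under our hypothesis $\operatorname{pd}E\le1$.

**Theorem B.** *Put $l=\max(2e-D,0)$. There is a triple that minimally generates its ideal and has invariants $(e,w)$ if and only if*
$$d_2<e\le d_1+d_2,\qquad\binom{l+1}2\le w\le(e-d_1)(e-d_2),\qquad(e,w)\ne(d_1+d_2,0).$$

Write $[M,N]=\dim_k\operatorname{Hom}(M,N)_0$, extended bilinearly to formal differences of graded free modules. Put $\Lambda=\bigwedge^2L$, $P=F-G$ and $\nu=\#\{(i,j):b_i=c_j\}$.

**Theorem C.** *Let $k$ be algebraically closed.*

1. *The triples with a given table form an irreducible unirational constructible set of dimension $1+[\Lambda-P,P]-\nu$.*
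2. *For $n=3$ and equal degrees $d$, the Hilbert functions of $R/J$ are those in Proposition 5.1. There are $2^{d+1}-\mathrm{Fib}_{d+2}$ of them, where $\mathrm{Fib}_1=\mathrm{Fib}_2=1$.*
3. *If $\tau<d^2-(d-1)^2/3$, then $Z_\tau$, when nonempty, is irreducible of codimension $\tau$. This range is asymptotically sharp: $Z_\tau$ is reducible for $\tau=\frac23d^2+d$ when $6\mid d$ and $d\ge12$.*

For a reduced complex plane curve of degree $d+1$, the invariants below are those of its triple of partial derivatives.

**Theorem D.** *Let $k=\mathbb C$ and $n=3$.*

1. *Every nonempty finite sequence of positive integers is the sequence $(\epsilon_j)$ of a reduced plane curve.*
2. *Let $1\le r<d$, and let $w$ be allowed by Theorem B with $e=d+r$. If $r\le 3d/4$, or if $w\ge\binom r2$, then some reduced curve of degree $d+1$ has invariants $(r,w)$.*

Part 1 is Conjecture 2.1 of [DS2], verified there for $\sum\epsilon_j\le4$. Part 2 says that there are no "integrable gaps" in the sense of [JMNR] for $r\le3d/4$. Its proof also gives the maximal Tjurina line arrangements of [DS1, Conjecture 1.2] for $r\le3d/4$; the construction in [ADS] reaches about $2d/3$. We do not settle the remaining range, nor which full tables come from curves.

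## 2. Level matrices in arbitrary degrees

Assume (A1) and $m\ge2$. Let $v_1,\dots,v_m$ be the basis of $F$, and write elements of $F$ as rows. Consider an $(m+1)\times m$ matrix $\eta$ with two blocks:

* the upper block $A$ has rows $\alpha_i\in F_{D-d_i}$, for $i=1,2,3$;
* the lower block $B$ has $j$-th row in $(\mathfrak mF)_{c_j}$, and defines a map $\psi:G\to F$.

Let $\omega(u,v)$ be the determinant with rows $u,v$ followed by the rows of $B$. This alternating form has degree $-D$ and factors through $\operatorname{coker}\psi$. Its values generate $I_{m-2}(B)$. Put
$$f(\eta)=\big(\omega(\alpha_2,\alpha_3),\ \omega(\alpha_3,\alpha_1),\ \omega(\alpha_1,\alpha_2)\big),\qquad\varphi_\eta(u)=\big(\omega(\alpha_i,u)\big)_{i=1}^3 .$$
The entries of $f(\eta)$ are the signed maximal minors of $\eta$ fixing $B$. They have degrees $d_1,d_2,d_3$.

We call $\eta$ *level* if $\operatorname{ht}I_{m-2}(B)\ge3$ and the entries of $f(\eta)$ have no common factor. For $m=2$ the first condition is vacuous. Given the first condition, the second is equivalent to $\operatorname{ht}I_m(\eta)\ge2$, by [BFRS, Proposition 3.9(b)].

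The next proposition extends the main theorem of [BFRS] to arbitrary degrees. Structure results of this kind go back to Buchsbaum and Eisenbud [BE2].

**Proposition 2.1.** *The triples with table $(b,c)$ are exactly the $f(\eta)$ with $\eta$ level. In particular, every table satisfies (A1). If $m\ge3$, then (1) is a minimal resolution.*

*Proof.* Let $\eta$ be level and $f=f(\eta)$. Since $\operatorname{coker}\psi$ has rank two, we have
$$\sum_i f_i\,\omega(\alpha_i,u)=0,\qquad\omega(\alpha_i,u)\omega(\alpha_j,v)-\omega(\alpha_i,v)\omega(\alpha_j,u)=\omega(\alpha_i,\alpha_j)\omega(u,v).$$
Thus (1), with $\varphi=\varphi_\eta$, is a complex, and $I_2(\varphi_\eta)=J\cdot I_{m-2}(B)$ has height at least two. The complex is exact by [BE1]. If $m\ge3$, all its entries lie in $\mathfrak m$.

Conversely, start with (1), and let $B$ be the matrix of $\psi$. By [BE1], $\operatorname{ht}I_{m-2}(B)\ge3$. Regard $\omega$ as a form on $E$.

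The cross product of two syzygies is proportional to $f$. Since the $f_i$ are coprime, the equation $u\times v=\omega'(u,v)f$ defines an $R$-valued alternating form $\omega'$ on $E$. The Koszul syzygies
$$\xi_1=(0,-f_3,f_2),\qquad\xi_2=(f_3,0,-f_1),\qquad\xi_3=(-f_2,f_1,0)$$
satisfy $\omega'(\xi_i,u)=u_i$ for every $u=(u_1,u_2,u_3)\in E$. In particular, each $f_i$ is a value of $\omega'$.

As $E$ has rank two, $\omega=\lambda\omega'$ for a rational function $\lambda$. The values of each form have no common factor, so $\lambda\in k^*$. Comparing degrees gives (A1). Choose homogeneous lifts $\alpha_i\in F$ of the $\xi_i$. The resulting matrix satisfies
$$f(\eta)=\lambda f,\qquad\varphi_\eta=\lambda\varphi.\tag{2}$$
Rescaling $v_1$ makes $\lambda=1$. ∎

## 3. Proof of Theorem A

**Necessity.** Let $\eta$ be level.

Suppose $c_j\le b_{j+2}$. Then the first $j$ rows of $B$ are supported in the first $j+1$ columns. So $I_{m-2}(B)$ lies in the ideal of maximal minors of a $j\times(j+1)$ matrix with entries in $\mathfrak m$. That ideal has height at most two, a contradiction. This proves (A3), as in [HS].

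For the other conditions we use the following observation.

> For $1\le p\le m$, if $p$ rows of $\eta$ are supported in the first $p-1$ columns, then they include every row of $B$.

Indeed, the other $m+1-p$ rows and the last $m+1-p$ columns form a square block $Q$. Laplace expansion along those columns shows that every maximal minor of $\eta$ lies in $(\det Q)$. If $Q$ involved a row of $B$, then $\det Q\in\mathfrak m$, contradicting the coprimality of the $f_i$.

The rows $\alpha_3,\alpha_2,\alpha_1$ have degrees $d_1+d_2\le d_1+d_3\le d_2+d_3$. If the $p$-th inequality of (A2) fails, the first $p$ of these rows contradict the observation.

If (A4) fails at $j$, the three rows of $A$ and the first $j$ rows of $B$ are supported in the first $j+2$ columns. Since $j<m-2$, this again contradicts the observation.

**Sufficiency.** We modify the band matrix of [BFRS, Proposition 3.4]. Let $q$ be the largest index with $b_q\le d_2+d_3$. By (A2), $q\ge3$. Reorder the basis of $F$ as
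$$(u_1,\dots,u_m)=(v_1,\dots,v_{q-1},v_{q+1},\dots,v_m,v_q).$$
Let the $j$-th row of $B$ be
$$z^*u_j+y^*u_{j+1}+x^*u_{j+2},$$
and put
$$\alpha_3=x^*u_1,\qquad\alpha_2=y^*u_1+x^*u_2,\qquad\alpha_1=y^*u_m.$$
Each $*$ is the exponent forced by homogeneity.

The exponents in $A$ are nonnegative, by (A2) and the choice of $q$. The exponents in $B$ are positive, as follows.

* If $j=m-2$ or $j+2<q$, row $j$ involves only vectors $v_i$ with $i\le j+2$, and (A3) applies.
* Otherwise the largest index in row $j$ is $j+3>q$, and (A4) applies.

The minor of $B$ on $u_1,\dots,u_{m-2}$ is a power of $z$. The minor on $u_3,\dots,u_m$ is a power of $x$. The minor on $u_2,\dots,u_{m-1}$ is a power of $y$ modulo $z$. Hence $I_{m-2}(B)$ has radical $(x,y,z)$.

The column of $B$ at $u_1$ vanishes modulo $z$, so $\omega(u_2,u_m)\equiv0\pmod z$. It follows that
$$f_1=\omega(\alpha_2,\alpha_3)=\pm x^{d_1},\qquad f_3=\omega(\alpha_1,\alpha_2)\equiv\pm y^{d_3}\pmod z.$$
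These forms are coprime. So $\eta$ is level, and Proposition 2.1 applies.

Finally, the table determines the Hilbert series, and hence the height of $J$. The height is three exactly when $f$ is a regular sequence, that is, exactly for the Koszul table. ∎

## 4. Proof of Theorem B

**Lemma 4.1.** *Let $m\ge3$ and $\theta=\varphi(v_1)$. Then $E/R\theta\cong I(e-D)$, where $I$ is a perfect ideal of height two and multiplicity $w$. Its minimal generators have degrees $b_i+e-D$ for $i\ge2$, and its minimal relations have degrees $c_j+e-D$. With $a=b_2+e-D$,*
$$\binom{a+1}2\le w\le a(e-d_1).\tag{3}$$

*Proof.* This is the Bourbaki ideal of [JMNR]; we construct it directly. Let $I=\omega(v_1,F)$. It is the ideal of maximal minors of the matrix $B'$ obtained from $B$ by deleting the first column.

The ideal $I$ contains the coordinates $\theta_i=\omega(\alpha_i,v_1)$. These are coprime, because $\theta$ is a syzygy of least degree. By Hilbert–Burch, $I$ is perfect of height two and is minimally presented by $B'$. The same matrix presents $E/R\theta$. This gives the stated degrees. By (A1), the multiplicity is
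$$\tfrac12\Big(\sum_j(c_j+e-D)^2-\sum_{i\ge2}(b_i+e-D)^2\Big)=w.$$

For (3) we may assume that $k$ is infinite. An Artinian reduction of $R/I$ is a quotient of a polynomial ring in two variables by an ideal of initial degree $a$. This gives the lower bound. A generator of degree $a$ and a general form of degree $e-d_1$ in $(\theta_1,\theta_2,\theta_3)$ are a regular sequence in $I$. This gives the upper bound. ∎

In particular, $w>0$ when $m\ge3$. When $m=2$, we have $b=(e,D-e)$ and $w=0$.

**The case $w=0$.** Here $2e\le D$. By minimal generation, the coordinates of every syzygy lie in $\mathfrak m$. A nonzero syzygy has at least two nonzero coordinates, so $e>d_2$. Some generating syzygy has nonzero third coordinate, so $D-e>d_3$, that is, $e<d_1+d_2$.

Conversely, under these inequalities the triple
$$(x^{d_1},\ x^{d_1+d_2-e}y^{e-d_1},\ y^{d_3})$$
generates minimally and has syzygies of degrees $e$ and $D-e$.

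**The case $w>0$.** By (A2), $e\le d_1+d_2$ and $\max(l,1)\le a\le e-d_2$. So (3) proves necessity.

For sufficiency put $u=e-d_2$ and $v=e-d_1$. Then $l\le u\le v$. By adding one monomial at a time, choose a monomial ideal $M\subset k[x,y]$ of colength $w$ with
$$(x^u,y^v)\subseteq M\subseteq(x,y)^l.$$
Let $a_2\le\dots\le a_m$ be the degrees of its minimal generators, and $s_1\le\dots\le s_{m-2}$ those of its minimal relations. Set
$$b_1=e,\qquad b_i=a_i+D-e\quad(i\ge2),\qquad c_j=s_j+D-e.$$
Since $a_2\ge l$, we have $b_1\le b_2$. We check the conditions of Theorem A.

* (A1) follows from $\sum a_i=\sum s_j$.
* (A2) follows from $e\le d_1+d_2$, $a_2\le u$ and $a_3\le v$.
* If (A3) failed at $j$, there would be $j$ linearly independent relations on $j$ generators, which is impossible.
* Suppose (A4) fails at $j$, so $s_j\le a_{j+3}$ and $a_{j+3}>v$. The first $j$ relations then involve only the first $j+1$ generators. The complementary block of the Hilbert–Burch matrix is square and nonempty, and its determinant is a nonunit dividing those $j+1$ generators. But they include a power of $x$ and a power of $y$, a contradiction.

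Theorem A now gives a triple with table $(b,c)$. By Lemma 4.1, its Bourbaki degree is the colength of $M$. ∎

## 5. Proof of Theorem C

### 5.1. Betti strata

The level matrices form a nonempty open subset $U$ of a vector space of dimension $[\Lambda,F]+[G,F]-\nu$. By Proposition 2.1, the stratum is the image of $U$ under $\eta\mapsto f(\eta)$. So it is irreducible, unirational and constructible.

Fix $f$ in the stratum. Let $X$ be the variety of the following successive choices:

* a graded surjection $\varphi:F\to E$, with $[F,F]-[F,G]$ parameters;
* a graded isomorphism $\psi:G\to\ker\varphi$, with $[G,G]$ parameters;
* homogeneous lifts $\alpha_i$ of the $\xi_i$, with $[\Lambda,G]$ parameters.

Equation (2) defines a regular function $\lambda:X\to k^*$. It also shows that $\lambda^{-1}(1)$ maps bijectively onto the fibre of $U$ over $f$. The automorphism $\operatorname{diag}(t,1,\dots,1)$ of $F$ multiplies $\lambda$ by $t$. Hence every fibre has dimension
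$$[F,F]-[F,G]+[G,G]+[\Lambda,G]-1.$$
Subtracting this from $\dim U$ proves part 1.

### 5.2. Hilbert functions

From now on $n=3$ and all $d_i$ equal $d$. We shift $E,F,G,\Lambda$ by $d$, so that a syzygy has the degree of its coordinates. Put
$$\rho(t)=\#\{i:\delta_i\le t\}-\#\{j:\gamma_j\le t\}.$$
This function encodes the Hilbert series, since
$$(1-X)^3H_{R/J}(X)=1-3X^d+X^d(1-X)\sum_t\rho(t)X^t.$$

**Proposition 5.1.** *A function $\rho:\mathbb Z\to\mathbb Z$ comes from a triple if and only if there are integers $0\le r\le s\le d\le u$ such that*

| $t$ | $t<r$ | $r\le t<s$ | $s\le t<d$ | $d\le t<u$ | $t\ge u$ |
|---|---|---|---|---|---|
| $\rho(t)$ | $0$ | $1$ | $\ge2$ | $\ge3$ | $2$ |

*and $\sum_{t\ge s}(\rho(t)-2)=r+s-d$.*

*Proof.* Given a triple, take $r=\delta_1$ and $s=\delta_2\le d$. By (A3), for $t\ge s$,
$$\rho(t)-2=\#\{j:\delta_{j+2}\le t<\gamma_j\}.\tag{4}$$
This gives $\rho(t)\ge2$. Together with (A1), it gives the sum formula.

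Suppose $t\ge d$ and $\rho(t)=2$. If exactly $j$ of the $\gamma$'s are at most $t$, then exactly $j+2$ of the $\delta$'s are. If $j+2<m$, then $\delta_{j+3}>t\ge d$. This contradicts (A2) when $j=0$ and (A4) when $j>0$. So $j+2=m$, and $\rho$ is constant from $t$ on.

Conversely, let the $\delta_i$ and $\gamma_j$ be the positions of the upward and downward jumps of $\rho$, with multiplicity. No $\delta_i$ equals a $\gamma_j$, and the sum formula gives (A1). If $m=2$, use the triple $(x^d,x^ry^s,y^d)$. If $m\ge3$, we check the other conditions.

* The value $\delta_3$ is the first $t$ with $\rho(t)\ge3$. So $\delta_3\le d$, which is (A2).
* The inequality $\rho(\gamma_j)\ge2$ gives (A3).
* If (A4) failed at $j$, then $t=\delta_{j+3}-1\ge d$ would satisfy $\rho(t)\le2$. Then $t\ge u$, and there could be no jump at $t+1$.

Theorem A completes the proof. ∎

Put $a=d-s$, $g=s-r$ and $T=r+s-d$, so that $d=2a+g+T$. To specify $\rho$ is to give $a,g\ge0$, a list of $a$ nonnegative integers, and a possibly empty list of positive integers, the two lists having total sum $T$. The generating function in $d$ is therefore
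$$\frac1{1-X}\cdot\frac1{1-\frac{X^2}{1-X}}\cdot\frac{1-X}{1-2X}=\frac2{1-2X}-\frac{1+X}{1-X-X^2}.$$
This proves part 2.

There are also only finitely many tables, since $m-2\le T\le d$ and $\gamma_j\le u\le2d$.

### 5.3. The codimension of a stratum

Put $h(t)=\dim E_t-\dim\Lambda_t$ and
$$S(t)=h(t)-h(t-1)=\sum_{i\le t}\rho(i)-3\max(t-d+1,0).$$

**Lemma 5.2.** *The codimension of a Betti stratum in $R_d^3$ is*
$$\tau+\nu-\dim R_{g-3}+\sum_{t\ge s}(\rho(t)-2)\,S(t-2).\tag{5}$$

*Proof.* Set $\chi(M,N)=[M,N]+[N,M(-3)]$. For all integers $i,j$,
$$\chi(R(-i),R(-j))=\tfrac12(i-j+1)(i-j+2).$$
The signed sums of the zeroth, first and second powers of the generator degrees are $(2,\,d,\,2\tau-d^2)$ for $P$. For $\Lambda-P$ they are $(1,\,2d,\,4d^2-2\tau)$. Hence
$$\chi(\Lambda-P,P)=3\binom{d+2}2-1-\tau.$$
By part 1, the codimension is
$$\tau+\nu+[P,(\Lambda-P)(-3)]=\tau+\nu-\sum_i h(\delta_i-3)+\sum_j h(\gamma_j-3).$$
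Here $h(r-3)=0$ and $h(s-3)=\dim R_{g-3}$. Pair $\gamma_j$ with $\delta_{j+2}$ and use (4). ∎

### 5.4. Irreducibility

We first find the strata in $Z_\tau$ of codimension at most $\tau$. By Proposition 5.1, $S$ is nonnegative and nondecreasing on $t<u$. Also $S(s-2)=\max(g-1,0)$.

**Strata with $g\ge2$.** By (5), the codimension is at least
$$\tau+(g-1)\Big(T-\frac{g-2}2\Big).\tag{6}$$
So codimension at most $\tau$ forces $g\ge2T+2$. In that case
$$4rs=(d+T)^2-g^2\le(d-T-2)(d+3T+2)\le\tfrac43(d-1)^2.$$
The last step holds because $3(d-T-2)+(d+3T+2)=4(d-1)$.

By (3), $w\le rT$; this is also true for $m=2$. Therefore
$$\tau\ge d^2-rs\ge d^2-(d-1)^2/3.$$
Such strata do not occur in the range of part 3.

**Strata with $g\le1$.** Every term of (5) is nonnegative, so the codimension is at least $\tau$. Suppose it equals $\tau$. Then $\nu=0$, so $S$ determines the table.

Let $p+1$ be the largest $t$ with $\rho(t)\ge3$, or $s$ if there is none. Then $S(p-1)=0$. Put $S_0(t)=\min(2t+2-d,\ 2d-1-t)$. The sum formula of Proposition 5.1 gives
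$$S(t)=S_0(t)-\sum_{i>t}(\rho(i)-2)\qquad(t\ge s-1).$$
Consequently
$$S(t)=0\ \ (t<p),\qquad0\le S(p)\le S_0(p),\qquad S(t)=S_0(t)\ \ (t>p).$$
Since $S_0$ is concave, any two functions $S,S'$ of this shape are pointwise comparable. If they have the same $\tau$, their Hilbert polynomials agree, so $\sum_t(S(t)-S'(t))=0$. Thus $S=S'$.

In the range of part 3, then, at most one stratum of $Z_\tau$ has codimension at most $\tau$, and its codimension is exactly $\tau$.

**Components of $Z_\tau$.** The Hilbert scheme $\operatorname{Hilb}^\tau(\mathbb P^2)$ is smooth of dimension $2\tau$ [Fo]. In $\operatorname{Hilb}^\tau(\mathbb P^2)\times R_d^3$, the pairs $(Z,f)$ with $f|_Z=0$ form the zero locus of a section of a bundle of rank $3\tau$. The open subset where $f$ generates $\mathcal I_Z$ maps bijectively onto $Z_\tau$.

So every component of $Z_\tau$ has codimension at most $\tau$. Its generic point must lie in the unique stratum found above. This proves irreducibility and the codimension statement.

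**Sharpness.** Let $d=6i$ with $i\ge2$. Consider the table $\delta=(2i-1,d,d)$, $\gamma=(d+2i-1)$, which exists by Theorem A. It has $\tau=24i^2+6i=\frac23d^2+d$. By (5), its codimension is
$$\tau-\binom{4i}2+(2i-1)(4i+1)-1=\tau-2.$$

On the other hand, the subset $\{r\ge d/2\}$ is open in $Z_\tau$. It is nonempty, by Theorem B with $r=3i$ and $w=3i^2-6i$. On it $T\ge g$, so all its strata have codimension at least $\tau$, by (5) and (6). It is therefore not dense, and $Z_\tau$ is reducible. ∎

## 6. Proof of Theorem D

Let $C\subset\mathbb P^2_{\mathbb C}$ be a reduced curve of degree $d+1$. Let $\mathcal T_C\subset T_{\mathbb P^2}$ be the sheaf of vector fields tangent to $C$. We use the following standard facts.

* The sheaf $\mathcal T_C\cong\widetilde E(1)$ is locally free, and $E_t=H^0(\mathcal T_C(t-1))$.
* Its local sections vanish, as vector fields, at the singular points of $C$.
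* The number $\tau$ is the sum of the local Tjurina numbers.

Put $o=(0:1:0)$.

### 6.1. Every sequence $(\epsilon_j)$ occurs

**Proposition 6.1.** *For every nonempty finite set $W\subset\mathbb P^2$ there is a reduced curve whose Bourbaki ideal is $I_W$.*

*Proof.* Choose coordinates so that $o\notin W$ and the lines $\ell_p=\overline{op}$, for $p\in W$, are distinct. Let $\Gamma$ be the union of the length-two schemes $2p\subset\ell_p$. Take $r\geq2$ so large that $\mathcal I_\Gamma(r)$ is globally generated, and let $g$ be a general section.

By Bertini's theorem, $V(g)$ is smooth away from $W$. It is smooth at $W$ too, because $\Gamma$ is curvilinear. It misses $o$. It meets each $\ell_p$ in $2p$ plus a reduced divisor not containing $p$.

The set $V(g,g_y)\setminus W$ is thus finite and disjoint from the lines $\ell_p$. Choose a squarefree form $h(x,z)$ of degree at least $r+2$ that vanishes on this set and at no point of $W$. Let $C=V(gh)$, so that $d>2r$.

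The field $\theta=g\,\partial_y$ is a section of $\mathcal T_C(r-1)$. We compute its zero scheme as a section of this bundle.

* Away from $V(g)\cup\{o\}$, the field $\theta$ is nonzero already as a vector field.
* At $o$ and at the points of $V(g,h)$, the curve is singular. So $\mathfrak m_p\mathcal T_C\subset\mathfrak m_p^2T_{\mathbb P^2}$ at such a point $p$. As a vector field, $\theta$ vanishes there to order exactly one. Hence it is nonzero in the fibre of $\mathcal T_C$.
* At a point of $V(g)\setminus V(h)$, take local coordinates $(g,v)$. In the basis $g\partial_g,\partial_v$ of $\mathcal T_C$, the coordinates of $\theta$ are $(g_y,\ gv_y)$. The first is a unit unless the point is in $W$. At a point of $W$, $v_y$ is a unit, and $(g,g_y)$ is the maximal ideal because the tangency is simple.

The zero scheme is therefore $W$. Its Koszul complex gives
$$0\to R(-r)\xrightarrow{\ \theta\ }E\to I_W(r-d)\to0.$$
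Since $d>2r$, the syzygy $\theta$ has least degree. ∎

Now let $\epsilon_1,\dots,\epsilon_p$ be positive integers, and choose $N\ge\max\epsilon_j$. Let $M\subset\mathbb C[x,y]$ be generated by the monomials
$$x^{\epsilon_{i+1}+\dots+\epsilon_p}\,y^{iN},\qquad0\le i\le p.$$
Their degrees $a_0,\dots,a_p$ are nondecreasing. So are the degrees $a_j+\epsilon_j$, for $1\le j\le p$, of the minimal relations.

By the standard lifting of monomial ideals [Ha], the ideal of
$$W=\{(a:b:1):a,b\in\mathbb Z_{\ge0},\ x^ay^b\notin M\}$$
has the same graded Betti numbers as $M$. Proposition 6.1 and Lemma 4.1 give a curve with $\gamma_j-\delta_{j+2}=\epsilon_j$ for all $j$. This proves part 1.

### 6.2. Curves with prescribed $(r,w)$

Write $r(C)$ for the least degree of a Jacobian syzygy of $C$. We use an addition argument as in [ADS]. If a line $\ell\not\subset C$ meets $C$ in $N$ distinct points, then
$$r(C\cup\ell)\ge\min\big(r(C)+1,\ N-1\big).\tag{7}$$
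Indeed, a section of $\mathcal T_{C\cup\ell}(t-1)$ restricts to a section of $T_\ell(t-1)=\mathcal O_\ell(t+1)$ vanishing at $N$ points. If $t<N-1$, the restriction is zero. Dividing by the equation of $\ell$ then gives a section of $\mathcal T_C(t-2)$.

Put $\kappa=d-r-1\ge0$ and $l=\max(2r-d,0)$. The allowed values are $\binom{l+1}2\le w\le r^2$. We split them into three ranges.

**Range 1: $w=r^2-i$ with $0\le i<r$.** We use curves
$$z^{d+1}+x^{\kappa+2}g=0,\qquad\deg g=r,\quad g(o)\ne0.$$
The partial derivatives in $x$ and $y$ share the factor $x^{\kappa+1}$, so $r(C)\le r$. The Tjurina number at $o$ is $(\kappa+1)d$. For $i=0$, take $g$ general. By Bertini's theorem there is no other singular point.

For $i\ge1$, consider the binary forms $\lambda z^{d+1}+x^{\kappa+2}p(x,z)$ divisible by $(x-z)^{i+1}$. Since $i+1\le r$, this linear system has a member with $\lambda=1$. It also contains all multiples of $x^{\kappa+2}(x-z)^{i+1}$ of degree $d+1$. So it has no base point once $(x-z)^{i+1}$ is removed. A general member $Q$ therefore has one root of multiplicity $i+1$, and all its other roots are simple.

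Take the curve $Q+x^{\kappa+2}y^2q=0$, with $q$ general of degree $r-2$. By Bertini's theorem, its singular points lie in $\{o\}\cup V(y,Q)$. Apart from $o$, the only one is an $A_i$ point at $(1:0:1)$.

In both cases $\tau=d(d-r)+i$. If $r(C)<r$, then $\tau\ge d(d-r+1)$: this follows from Theorem B, or from $\tau=d^2$ when $r(C)=0$. That is impossible, so $r(C)=r$ and $w=r^2-i$.

**Range 2: $w=r^2-r-i$ with $0\le i\le\binom r2$.** By Severi's theorem on independent smoothing of nodes, applied to $r$ general lines, there is a nodal curve $V(g)$ of degree $r$ with exactly $i$ nodes. Choose coordinates so that $o$ is a general point. Let $C$ be the union of $V(g)$ and $\kappa+2$ general lines through $o$. The field $g\partial_y$ shows that $r(C)\le r$.

Let $C'$ be the nodal curve of degree $r+2$ formed by $V(g)$ and two of these lines. A section of $\mathcal T_{C'}(t-1)$ lifts to the normalization and vanishes above the nodes. By adjunction, the lift is a section of the pullback of $\mathcal O(t-r)$. For $t<r$ it is zero. The original section is then divisible by the equation of $C'$, and so vanishes for degree reasons. Thus $r(C')\ge r$.

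Each further line through $o$ meets the curve in $r+1$ points. So (7) gives $r(C)=r$. Finally,
$$\tau=(\kappa+1)^2+(\kappa+2)r+i,$$
which gives the required $w$.

**Range 3: $\binom{l+1}2\le w\le\binom r2$.** Only here do we use $r\le3d/4$, that is, $r\le3(\kappa+1)$.

Start with the line at infinity and the lines $x=0,1,\dots,\kappa$, all of which pass through $o$. We add lines $\ell_1,\dots,\ell_r$ missing $o$. Suppose $\ell_i$ meets the preceding $\kappa+1+i$ lines in $\kappa+1+i-\mu_i$ points. Call $\mu_i$ its *excess*.

If every $\mu_i\le\kappa$, then (7) gives $r(C)\ge r$ by induction. The field $\ell_1\cdots\ell_r\partial_y$ gives equality. A point on $a$ lines has Tjurina number $(a-1)^2$, so adding $\ell_i$ increases $\tau$ by $\kappa+1+i+\mu_i$. Hence
$$w=\binom r2-\sum_i\mu_i.$$

Put $M_i=\sum_{j=1}^i\min(j-1,\kappa)$, so that $M_r=\binom r2-\binom{l+1}2$. We must obtain every total excess $\mu\in[0,M_r]$, with all $\mu_i\le\kappa$. General lines have excess zero. So it suffices to obtain each $\mu$ with $M_{i-1}<\mu\le M_i$ using $i$ lines, and we may assume $\kappa\ge1$.

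*Suppose $i\le\kappa+1$.* Take the lines $y=0,\dots,i-2$, which have excesses $0,\dots,i-2$. Then take the line $x+y=\mu-M_{i-1}-1$, which has excess $\mu-M_{i-1}$.

*Suppose $i>\kappa+1$.* First take the lines $y=0,\dots,\kappa-1$ and one general horizontal line. Their excesses are $0,\dots,\kappa$. Consider the grid $\{0,\dots,\kappa\}\times\{0,\dots,\kappa-1\}$. For $1\le a\le\kappa$, define two lines, each containing exactly $a$ grid points:

* $\ell_a^+$ is $x+y=c$, where $c$ is the even one of $a-1$ and $2\kappa-a$;
* $\ell_a^-$ is $x-y=c$, where $c$ is the odd one of $a-\kappa$ and $\kappa+1-a$.

Lines of opposite signs meet at points with half-integer coordinates. These points lie on none of the horizontal or vertical lines.

A *block* of size $t\le\kappa+1$ is a list of $t$ parallel lines of the following form. It begins with lines $\ell^\pm_{a_1},\ell^\pm_{a_2},\dots$ of one sign, with $a_1>a_2>\cdots$. It is completed by general lines in the same direction, for which we set $a_j=0$.

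The $j$-th line of a block has excess $(j-1)+a_j\le\kappa$. This holds whether or not a block of the other sign is present. As the $a_j$ vary, the total excess of the block takes every value in $[\binom t2,\,t\kappa]$. In particular, it takes every value in $((t-1)\kappa,\,t\kappa]$.

If $i\le2\kappa+2$, one block of size $i-\kappa-1$ gives the total $\mu$. Otherwise use a positive block of size $\kappa+1$ and excess $(\kappa+1)\kappa$, followed by a negative block of size $i-2\kappa-2$. This completes the proof of part 2. ∎

## References

[ADS] T. Abe, A. Dimca, G. Sticlaru, *Addition-deletion results for the minimal degree of logarithmic derivations of arrangements*, arXiv:1908.06885.

[BE1] D. Buchsbaum, D. Eisenbud, *What makes a complex exact?*, J. Algebra 25 (1973).

[BE2] D. Buchsbaum, D. Eisenbud, *Some structure theorems for finite free resolutions*, Adv. Math. 12 (1974).

[BFRS] R. Burity, T. Fiel, Z. Ramos, A. Simis, *The structure of almost Cohen–Macaulay 3-generated ideals of codimension 2 in terms of matrix theory*, arXiv:2603.19175.

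[BS] G. Bohnhorst, H. Spindler, *The stability of certain vector bundles on $\mathbb P^n$*, Lecture Notes in Math. 1507 (1992).

[dPW] A. du Plessis, C. T. C. Wall, *Application of the theory of the discriminant to highly singular plane curves*, Math. Proc. Cambridge Philos. Soc. 126 (1999).

[DS1] A. Dimca, G. Sticlaru, *Jacobian syzygies and plane curves with maximal global Tjurina numbers*, arXiv:1901.05915.

[DS2] A. Dimca, G. Sticlaru, *Graded Betti numbers of the Jacobian algebra and total Tjurina numbers of plane curves*, arXiv:2601.08583.

[El] Ph. Ellia, *Quasi-complete intersections and global Tjurina number of plane curves*, J. Pure Appl. Algebra 224 (2020).

[Fo] J. Fogarty, *Algebraic families on an algebraic surface*, Amer. J. Math. 90 (1968).

[Ha] R. Hartshorne, *Connectedness of the Hilbert scheme*, Publ. Math. IHÉS 29 (1966).

[HS] S. H. Hassanzadeh, A. Simis, *Plane Cremona maps: saturation and regularity of the base ideal*, J. Algebra 371 (2012).

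[JMNR] M. Jardim, F. Monteiro, A. Nasrollah Nejad, Z. Ramos, *Numerical invariants for three-generated ideals*, arXiv:2609.12253.

[Mo] F. Monteiro, *Geometry of three-generated ideals in the plane*, arXiv:2609.17799.

[Zh] M. Zhang, *Bundles on $\mathbb P^n$ with vanishing lower cohomologies*, arXiv:1910.02616.
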